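\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\title[Nonuniqueness in symmetric domains]{Nonuniqueness for the Brezis--Nirenberg problem in symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61; 35B33; 35A02; 35B06.}
\keywords{Brezis--Nirenberg problem; Uniqueness; Morse index; Zero energy resonance; Dimensional reduction.}

\begin{document}
\begin{abstract}
This paper concerns the Brezis--Nirenberg problem
\begin{equation*}
\begin{cases}
-\Delta u=\lambda u+u^{(N+2)/(N-2)} &\text{in }\Omega,\\
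u>0\text{ in }\Omega,\qquad u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation*}
in smooth bounded domains of $\mathbb R^N$ that are symmetric and convex in each coordinate direction. Uniqueness is known in balls, and in every such domain when $N\geq5$ and $\lambda$ is small. We show that it fails in this class in every dimension $N\geq4$. For each $k$ we construct an axially symmetric example, arbitrarily close to a convex body, with at least $2^k-1$ nondegenerate solutions for an open interval of $\lambda$. All Morse indices from $1$ to $k$ occur. We also give an example with two different least energy solutions. A thin domain limit leads to a subcritical equation in a ball of $\mathbb R^{N-1}$ with a radially nondecreasing potential. Adding a narrow, almost resonant well changes the inverse operator asymptotically by a term of rank one, and every nondegenerate solution then splits into two.
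\end{abstract}
\maketitle

\section{Introduction and main results}
The subject of this paper is the uniqueness question for
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\lambda u+u^p &\text{in }\Omega,\\
u>0\text{ in }\Omega,\qquad u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^N$ is a smooth bounded domain, $\lambda_1(\Omega)$ is its first Dirichlet eigenvalue, and $0<\lambda<\lambda_1(\Omega)$. Our standing hypothesis is
\begin{equation}\label{exponents}
N\geq4,\qquad \max\Big\{1,\frac2{N-3}\Big\}<p\leq\frac{N+2}{N-2}.
\end{equation}
It includes the critical exponent for every $N\geq4$, and all subcritical exponents $p>1$ for $N\geq5$.

We call $\Omega$ a \emph{symmetric domain} if, for each $i$, it is invariant under $x_i\mapsto-x_i$ and meets every line parallel to the $x_i$-axis in an interval, possibly empty. By the method of moving planes \cite{GNN,BeNi}, every solution of \eqref{BN} in a symmetric domain is even in each $x_i$ and decreasing in $|x_i|$, and the origin is its only critical point. We ask whether the solution must then be unique.

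Let us begin with the case $\lambda=0$. Dancer \cite{Dancer} proved uniqueness in planar symmetric domains, found multiple solutions in dumbbells, and conjectured uniqueness in convex domains. Damascelli, Grossi and Pacella \cite{DGP} gave another proof of his theorem and studied the linearized equation in symmetric domains of any dimension. For $N\geq3$, Grossi \cite{Grossi} obtained uniqueness in symmetric domains when $p$ is slightly subcritical. In planar convex domains, Lin \cite{Lin} proved uniqueness of the least energy solution, and the recent preprints \cite{CLPZZ,BCDT} extend this to all positive solutions. A survey of the uniqueness problem is given in \cite{Pacella}.

For the critical exponent, Brezis and Nirenberg \cite{BN} showed that
\begin{equation}\label{quotient}
S_\lambda(\Omega)=\inf\Big\{\int_\Omega(|\nabla u|^2-\lambda u^2):\ u\in H^1_0(\Omega),\ \|u\|_{p+1}=1\Big\}
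\end{equation}
is attained whenever $N\geq4$ and $0<\lambda<\lambda_1(\Omega)$. Suitable multiples of the positive minimizers are the least energy solutions of \eqref{BN}. In a ball there is no other solution; see \cite{KL,Zhang,Srikanth,AY}. For small $\lambda$, multiple solutions arise from the topology of the domain \cite{Rey} or from critical points of functions built from its Green function \cite{MP}. These solutions differ in the position or the number of their peaks, which cannot happen in a symmetric domain.

The results closest to our question are due to Cerqueti \cite{Cerqueti} and to Cerqueti and Grossi \cite{CG}. For the critical exponent and $N\geq5$, they give uniqueness in every smooth symmetric domain, provided that $\lambda$ is sufficiently small. In the ball no restriction on $\lambda$ is needed. We show that in symmetric domains the restriction cannot be removed, and that neither the number of solutions nor their Morse index has a bound depending only on the dimension.

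\begin{theo}\label{th1}
Assume \eqref{exponents}, and let $k\geq1$ be an integer and $\eta>0$. There are a smooth bounded symmetric domain $\Omega\subset\mathbb R^N$ and a nonempty open interval $\Lambda\subset(0,\lambda_1(\Omega))$ with the following property. For every $\lambda\in\Lambda$ and $j\in\{1,\dots,k\}$, problem \eqref{BN} has at least $\binom kj$ nondegenerate solutions of Morse index $j$. In particular, it has at least $2^k-1$ solutions.

The domain is invariant under rotations of the first $N-1$ variables, and there is a convex symmetric domain $\mathcal C$ such that
\begin{equation}\label{almostconvex}
\mathcal C\subset\Omega\subset(1+\eta)\mathcal C.
\end{equation}
\end{theo}

Uniqueness also fails among least energy solutions.

\begin{theo}\label{th2}
Assume \eqref{exponents} and let $\eta>0$. There are a domain $\Omega$, with the geometric properties listed in Theorem~\ref{th1}, and a number $\lambda\in(0,\lambda_1(\Omega))$ such that \eqref{quotient} has two different positive minimizers.
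\end{theo}

\begin{Remark}
For $N=4$ the theorems cover the critical equation $-\Delta u=\lambda u+u^3$. By moving planes, every solution inherits all the reflection and rotation symmetries above, so the multiplicity does not come from symmetry breaking.

The examples are not convex, and $\lambda/\lambda_1(\Omega)$ is close to one in them. We do not settle the uniqueness question in convex domains, nor in symmetric domains of dimension three.
\end{Remark}

The proof runs as follows. We take for $\mathcal C$ a rounded slab of radius $1/\varepsilon$ and thickness $\pi$, and we increase its thickness in the middle by an amount of order $\varepsilon^2$. For $\lambda=1$ and $\varepsilon\to0$, problem \eqref{BN} reduces to
\begin{equation}\label{reduced}
-\Delta w+V(x)w=w^p\quad\text{in }B,\qquad w=0\quad\text{on }\partial B,
\end{equation}
where $B$ is the unit ball of $\mathbb R^{N-1}$. In this dimension $p$ is subcritical. The potential $V$ describes the variation of the thickness, as in the linear theory of narrow strips \cite{FS}. The domain is symmetric if $V$ is radial and nondecreasing, so wells with different centers are not available.

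We use instead $k$ concentric wells of very different widths, each slightly too shallow to have a zero energy resonance. Such a well contributes a term of rank one to the inverse operator. This effect is known from the approximation of point interactions; see \cite[Chapter I.1]{AGHH}. We tune the depth so that the new term has norm one from $L^{(p+1)/p}$ to $L^{p+1}$. It then decouples from the rest of the operator, and each well can carry an extra peak independently of the others. The resulting count is that of Dancer's dumbbells \cite{Dancer}, with separated scales in place of separated chambers. The bound $p>2/(N-3)$ says that the resonance function belongs to $L^{p+1}$.

Section \ref{sec:2} rewrites the equations as fixed point problems and contains a perturbation lemma. In Section \ref{sec:3} we construct the potential and the solutions of \eqref{reduced}. The thin domain limit is carried out in Section \ref{sec:4}, and both theorems are proved in Section \ref{sec:5}.

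\vskip 0.2in
\noindent\textbf{Notation.}
\begin{itemize}
\item We put $n=N-1$, $r=p+1$, $r'=r/p$ and $s=2r/(r-2)$. Condition \eqref{exponents} gives $n\geq3$, $p\leq3$ and
\begin{equation}\label{range}
\max\Big\{2,\frac n{n-2}\Big\}<r\leq\frac{2N}{N-2}<\frac{2n}{n-2}.
\end{equation}
\item $B_\rho$ is the ball of radius $\rho$ about the origin of $\mathbb R^n$, and $B=B_1$.
\item We write $\|\cdot\|_m$ for the $L^m$ norm and $\langle f,g\rangle=\int fg$. The operator $f\mapsto\langle e,f\rangle e$ is denoted by $e\otimes e$.
\item For a symmetric bilinear form $q$ we write $q(u)=q(u,u)$. Elements of $H^1_0$ are set equal to zero outside their domain.
\item Positive constants $c,C$ do not depend on the parameter that is tending to zero.
\end{itemize}

\section{The inverse operator and a perturbation lemma}\label{sec:2}

Let $X$ be a bounded open subset of a Euclidean space. For $u\in L^r(X)$ set
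$$
F(u)=u_+^p,\qquad a_u=\sqrt p\,u_+^{(p-1)/2}.
$$
Since $0<(p-1)/2\leq1$ and $s(p-1)/2=r$,
\begin{equation}\label{holder}
\|a_u-a_v\|_s\leq\sqrt p\,\|u-v\|_r^{(p-1)/2}.
\end{equation}
Multiplication by $a\in L^s$ maps $L^r$ into $L^2$ and $L^2$ into $L^{r'}$, with norm at most $\|a\|_s$. The map $F:L^r\to L^{r'}$ is of class $C^1$, and $F'(u)$ is multiplication by $a_u^2$.

If $G:L^{r'}(X)\to L^r(X)$ is bounded and symmetric, then
$$
K(G,u)=a_uGa_u
$$
is a bounded self-adjoint operator on $L^2(X)$. Operator norms always refer to these spaces. For a bounded self-adjoint $K$ with $1\notin\sigma(K)$, let $\nu(K)$ be the dimension of its spectral subspace for $(1,\infty)$. If $K'$ is also self-adjoint, then
\begin{equation}\label{stable}
\|K'-K\|<\operatorname{dist}(1,\sigma(K))\quad\Longrightarrow\quad
1\notin\sigma(K')\ \text{ and }\ \nu(K')=\nu(K),
\end{equation}
because the spectral projection varies continuously along the segment from $K$ to $K'$.

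\begin{Definition}
A \emph{state} of $G$ is a function $u\in L^r(X)$ such that $u=GF(u)$. It is nondegenerate of index $j$ if $1\notin\sigma(K(G,u))$ and $\nu(K(G,u))=j$.
\end{Definition}

The zero function is always a nondegenerate state of index $0$.

Let $Y\subseteq X$ be open, with $H^1_0(Y)$ continuously embedded in $L^r(X)$. Let $q$ be a bounded, symmetric and coercive bilinear form on $H^1_0(Y)$. Its \emph{inverse} is the operator $G:L^{r'}(X)\to H^1_0(Y)\subset L^r(X)$ given by
$$
q(Gf,\zeta)=\langle f,\zeta\rangle,\qquad\zeta\in H^1_0(Y).
$$

\begin{Lemma}\label{inversion}
The states of $G$ are the critical points of
$$
\mathcal J(u)=\frac12q(u)-\frac1r\int_Yu_+^r,\qquad u\in H^1_0(Y).
$$
A state is nondegenerate of index $j$ if and only if it is a nondegenerate critical point of Morse index $j$. Moreover,
\begin{equation}\label{normG}
\|G\|^{-1}=\inf\{q(u):u\in H^1_0(Y),\ \|u\|_r=1\}.
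\end{equation}
\end{Lemma}
\begin{proof}
The first assertion follows from the definition of $G$. Equip $H^1_0(Y)$ with the inner product $q$, and let $i$ be its embedding into $L^r(X)$. Then $G=ii^*$, so $\|G\|=\|i\|^2$, which is \eqref{normG}.

The operator $T=a_ui:H^1_0(Y)\to L^2(X)$ is compact, by Rellich's theorem and the density of bounded functions in $L^s$. We have
$$
\mathcal J''(u)[\phi,\zeta]=q\big((\mathrm{Id}-T^*T)\phi,\zeta\big),\qquad K(G,u)=TT^*.
$$
The operators $T^*T$ and $TT^*$ have the same nonzero eigenvalues, with the same multiplicities. This proves the second assertion.
\end{proof}

In the next lemma the approximate states need not converge.

\begin{Lemma}[Persistence of states]\label{persistence}
Let $G_m:L^{r'}(X)\to L^r(X)$ be a bounded sequence of symmetric operators, and let $(v_m)$ be bounded in $L^r(X)$. Let $K_m$ be bounded self-adjoint operators on $L^2(X)$ with $\nu(K_m)=j$ and $\operatorname{dist}(1,\sigma(K_m))\geq d>0$. Suppose that
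$$
\|v_m-G_mF(v_m)\|_r\to0,\qquad\|K(G_m,v_m)-K_m\|\to0.
$$
Then, for large $m$, the operator $G_m$ has a nondegenerate state $u_m$ of index $j$, and $\|u_m-v_m\|_r\to0$.
\end{Lemma}
\begin{proof}
Write $a=a_{v_m}$ and $L_m=\mathrm{Id}-G_ma^2$. For large $m$ we have $\|(\mathrm{Id}-aG_ma)^{-1}\|\leq2/d$. Multiplying out shows that
$$
L_m^{-1}=\mathrm{Id}+G_ma(\mathrm{Id}-aG_ma)^{-1}a,
$$
so $L_m^{-1}$ is bounded on $L^r$ uniformly in $m$. Define
$$
R_m(u)=u-L_m^{-1}\big(u-G_mF(u)\big).
$$
Then $R_m'(u)=L_m^{-1}G_m(a_u^2-a^2)$. By \eqref{holder}, there is $\rho>0$, independent of $m$, such that $\|R_m'(u)\|\leq1/2$ when $\|u-v_m\|_r\leq\rho$. Also, $\|R_m(v_m)-v_m\|_r\to0$. For large $m$, the contraction principle gives a fixed point $u_m$ with
$$
\|u_m-v_m\|_r\leq2\|R_m(v_m)-v_m\|_r\to0.
$$
It is a state of $G_m$. By \eqref{holder}, $\|K(G_m,u_m)-K_m\|\to0$, and \eqref{stable} completes the proof.
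\end{proof}

\section{Concentric wells and the reduced problem}\label{sec:3}

For $V\in L^\infty(B)$ let
$$
q_V(w)=\int_B(|\nabla w|^2+Vw^2)\,\mathrm dx,\qquad w\in H^1_0(B).
$$
When $q_V$ is coercive, we denote its inverse by $G_V$. By \eqref{range}, the embedding $H^1_0(B)\subset L^r(B)$ is compact, and hence so is $G_V$.

\subsection{A well at the resonance threshold}
\begin{Lemma}\label{resonance}
There are a nonnegative, radial and nonincreasing $W\in C_c^\infty(B)$, and a positive, radial and nonincreasing $\Phi\in D^{1,2}(\mathbb R^n)$, such that
$$
-\Delta\Phi=W\Phi,\qquad\|\Phi\|_r=1,\qquad\Phi(x)=c_0|x|^{2-n}\quad\text{for }|x|\geq1.
$$
There is $\kappa>0$ such that every $\zeta\in D^{1,2}(\mathbb R^n)$ satisfies
\begin{equation}\label{gap}
\int W\zeta^2\leq\int|\nabla\zeta|^2,\qquad\text{and}\qquad
\int W\zeta^2\leq(1-\kappa)\int|\nabla\zeta|^2\quad\text{if }\int W\Phi\zeta=0.
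\end{equation}
\end{Lemma}
\begin{proof}
Take any nonzero $W$ with the stated properties. The form $\int W\zeta^2$ defines a compact nonnegative operator on $D^{1,2}(\mathbb R^n)$. After multiplying $W$ by a constant, its largest eigenvalue is $1$. If $\Phi$ is a corresponding eigenfunction, so is $|\Phi|$, and the strong maximum principle shows that $\Phi$ does not vanish. The eigenvalue is therefore simple. This gives \eqref{gap} and shows that $\Phi$ is radial. We take $\Phi>0$.

Being smooth, radial and superharmonic, $\Phi$ is nonincreasing. Outside $B$ it is harmonic and belongs to $L^{2n/(n-2)}$, so it is a multiple of $|x|^{2-n}$. Since $r>n/(n-2)$, we can normalize it in $L^r$.
\end{proof}

For small $\delta>0$ put
$$
W_\delta(x)=\delta^{-2}W(x/\delta),\qquad\Phi_\delta(x)=\delta^{-n/r}\Phi(x/\delta),\qquad
\theta_\delta=\Big(\int W_\delta\Phi_\delta^2\Big)^{-1}.
$$
Then $\|\Phi_\delta\|_r=1$, and \eqref{gap} holds for $(W_\delta,\Phi_\delta)$ with the same $\kappa$. The number $\theta_\delta$ is a constant multiple of $\delta^{2n/r-(n-2)}$, so it tends to zero by \eqref{range}. Given $V$, define
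\begin{equation}\label{Vdelta}
V_\delta=V-(1-\theta_\delta)W_\delta.
\end{equation}
Let $\chi_\delta$ be the characteristic function of $B\setminus B_{\sqrt\delta}$. Let $e_\delta$ be the function that equals a positive multiple of $\Phi_\delta$ in $B_{\sqrt\delta}$, vanishes elsewhere, and has $\|e_\delta\|_r=1$. Then
\begin{equation}\label{edelta}
\|e_\delta-\Phi_\delta\|_r\to0,\qquad\|e_\delta\|_2\leq|B_{\sqrt\delta}|^{1/s}\to0.
\end{equation}
Since $G_V$ is bounded from $L^{r'}$ into $L^{2n/(n-2)}$, H\"older's inequality gives $\|(1-\chi_\delta)G_V\|\to0$. By symmetry, the same holds for $G_V(1-\chi_\delta)$. Thus
\begin{equation}\label{cut}
\|\chi_\delta G_V\chi_\delta-G_V\|\to0.
\end{equation}

The parameter $\tau$ in the next lemma is needed only for Theorem~\ref{th2}.

\begin{Lemma}[A rank one correction]\label{rankone}
Let $V\in L^\infty(B)$, and let $\mathcal T\subset\mathbb R$ be a compact set such that $q_{V-\tau}$ is coercive for every $\tau\in\mathcal T$. Then $q_{V_\delta-\tau}$ is coercive for all $\tau\in\mathcal T$ and all small $\delta$, and
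\begin{equation}\label{rankonelimit}
\lim_{\delta\to0}\ \sup_{\tau\in\mathcal T}
\big\|G_{V_\delta-\tau}-\chi_\delta G_{V-\tau}\chi_\delta-e_\delta\otimes e_\delta\big\|=0.
\end{equation}
\end{Lemma}
\begin{proof}
It suffices to argue along a sequence $\delta\to0$ with parameters $\tau_\delta\to\tau$ in $\mathcal T$, and we may pass to subsequences. Write
$$
q=q_{V-\tau},\qquad G=G_{V-\tau},\qquad q_\delta=q_{V_\delta-\tau_\delta}.
$$
The resolvent identity gives $G_{V-\tau_\delta}\to G$ in norm.

\noindent\textit{Step 1: the resonant direction.}
On $\partial B$ the function $\Phi_\delta$ equals $c_\delta=c_0\delta^{n-2-n/r}$, which tends to zero by \eqref{range}. Set $\Psi_\delta=\Phi_\delta-c_\delta\in H^1_0(B)$. Then $0\leq\Psi_\delta\leq\Phi_\delta$ and, by \eqref{edelta},
\begin{equation}\label{Psi}
\|\Psi_\delta-e_\delta\|_r\to0,\qquad\|\Psi_\delta\|_2\to0.
\end{equation}
Since $-\Delta\Psi_\delta=W_\delta\Phi_\delta$, the orthogonal complement of $\Psi_\delta$ for the Dirichlet inner product is
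$$
\mathcal Z_\delta=\Big\{z\in H^1_0(B):\int W_\delta\Phi_\delta z=0\Big\}.
$$
For every $\zeta\in H^1_0(B)$,
$$
q_\delta(\Psi_\delta,\zeta)=\int_B\big(\theta_\delta W_\delta\Phi_\delta+(1-\theta_\delta)c_\delta W_\delta+(V-\tau_\delta)\Psi_\delta\big)\zeta.
$$
Scaling gives
$$
c_\delta\int W_\delta\Phi_\delta\leq Cc_\delta^2\to0,\qquad
\|W_\delta\|_{2n/(n+2)}\leq C\delta^{(n-2)/2}\to0.
$$
Using also \eqref{Psi}, the Sobolev inequality and the definition of $\theta_\delta$, we obtain
\begin{equation}\label{offdiag}
q_\delta(\Psi_\delta)\to1,\qquad
|q_\delta(\Psi_\delta,z)|\leq o(1)\|\nabla z\|_2\quad\text{uniformly for }z\in\mathcal Z_\delta.
\end{equation}

\noindent\textit{Step 2: coercivity.}
We claim that $q_\delta(z)\geq c\|\nabla z\|_2^2$ on $\mathcal Z_\delta$ for small $\delta$. Otherwise there are $z_\delta\in\mathcal Z_\delta$ with $\|\nabla z_\delta\|_2=1$, $\limsup q_\delta(z_\delta)\leq0$ and $z_\delta\rightharpoonup z$ in $H^1_0(B)$. The second inequality in \eqref{gap} gives $q_\delta(z_\delta)\geq\kappa-C\|z_\delta\|_2^2$, so $z\neq0$.

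For the fixed function $z$,
$$
\int W_\delta z^2\leq\|W\|_{n/2}\|z\|^2_{L^{2n/(n-2)}(B_\delta)}\to0.
$$
The Cauchy--Schwarz inequality and the first inequality in \eqref{gap} then give $\int W_\delta z(z_\delta-z)\to0$. That inequality also gives $q_\delta(z_\delta-z)\geq-C\|z_\delta-z\|_2^2$. Consequently,
$$
q_\delta(z_\delta)=q_\delta(z)+2q_\delta(z,z_\delta-z)+q_\delta(z_\delta-z)\geq q(z)+o(1).
$$
This is a contradiction, since $q(z)>0$. The claim and \eqref{offdiag} imply, for small $\delta$,
\begin{equation}\label{coercive}
q_\delta(\alpha\Psi_\delta+z)\geq c(\alpha^2+\|\nabla z\|_2^2),\qquad\alpha\in\mathbb R,\quad z\in\mathcal Z_\delta.
\end{equation}
In particular, $q_\delta$ is coercive. Let $G_\delta$ be its inverse.

\noindent\textit{Step 3: the inverse.}
Let $\|f_\delta\|_{r'}\leq1$. We may assume $f_\delta\rightharpoonup f$ in $L^{r'}$. Write $G_\delta f_\delta=\alpha_\delta\Psi_\delta+z_\delta$ with $z_\delta\in\mathcal Z_\delta$. Since $\|\Psi_\delta\|_r\leq1$,
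$$
q_\delta(G_\delta f_\delta)=\langle f_\delta,G_\delta f_\delta\rangle\leq|\alpha_\delta|+C\|\nabla z_\delta\|_2.
$$
By \eqref{coercive}, $\alpha_\delta$ and $\|\nabla z_\delta\|_2$ are bounded. Testing with $\Psi_\delta$ and using \eqref{Psi} and \eqref{offdiag}, we get
$$
\alpha_\delta=\langle f_\delta,e_\delta\rangle+o(1).
$$

Let $\zeta\in C_c^\infty(B\setminus\{0\})$. For small $\delta$ we have $W_\delta\zeta=0$, so $\zeta\in\mathcal Z_\delta$. Testing with $\zeta$ gives $q(z_\delta,\zeta)=\langle f_\delta,\zeta\rangle+o(1)$. Such functions are dense in $H^1_0(B)$ because $n\geq3$. Hence $z_\delta\rightharpoonup Gf$ in $H^1_0(B)$. By compactness, both $z_\delta$ and $Gf_\delta$ converge to $Gf$ in $L^r$. Therefore
$$
\|G_\delta f_\delta-Gf_\delta-\langle f_\delta,e_\delta\rangle e_\delta\|_r\to0.
$$
The sequence $(f_\delta)$ was arbitrary, so $\|G_\delta-G-e_\delta\otimes e_\delta\|\to0$. Together with \eqref{cut}, this proves \eqref{rankonelimit}.
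\end{proof}

\subsection{Doubling the states}
\begin{Proposition}\label{radial}
For every integer $k\geq0$ there is a radial, nondecreasing $V\in C_c^\infty(B)$ such that $q_V$ is coercive and $G_V$ has $2^k$ different nondegenerate states $w_J$, labeled by the subsets $J\subseteq\{1,\dots,k\}$. The index of $w_J$ is the cardinality of $J$.
\end{Proposition}
\begin{proof}
For $k=0$, take $V=0$ and $w_\emptyset=0$. Suppose that $V$ has the required properties for some $k$. For small $\delta$, the potential $V_\delta$ in \eqref{Vdelta} is again radial, nondecreasing and in $C_c^\infty(B)$. By Lemma~\ref{rankone} with $\mathcal T=\{0\}$, its form is coercive and
$$
\|G_{V_\delta}-\widetilde G_\delta\|\to0,\qquad
\widetilde G_\delta:=\chi_\delta G_V\chi_\delta+e_\delta\otimes e_\delta.
$$

Let $w=w_J$ and $\alpha\in\{0,1\}$, and set $v_\delta=\chi_\delta w+\alpha e_\delta$. The two summands are nonzero on disjoint sets, and $\langle e_\delta,e_\delta^p\rangle=1$. Hence, by \eqref{cut},
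$$
\widetilde G_\delta F(v_\delta)=\chi_\delta G_V\chi_\delta F(w)+\alpha e_\delta=v_\delta+o(1)\quad\text{in }L^r.
$$
With $b_\delta=e_\delta^{r/2}$, which is a unit vector in $L^2$, we also have
$$
K_\delta:=K(\widetilde G_\delta,v_\delta)=a_w\chi_\delta G_V\chi_\delta a_w+\alpha p\,b_\delta\otimes b_\delta.
$$
This is an orthogonal sum of operators on $L^2(B\setminus B_{\sqrt\delta})$ and $L^2(B_{\sqrt\delta})$. The first summand tends in norm to $K(G_V,w)$. The second is zero if $\alpha=0$, and has the single nonzero eigenvalue $p>1$ if $\alpha=1$. For small $\delta$, the spectrum of $K_\delta$ therefore stays at a fixed distance from $1$, and $\nu(K_\delta)=|J|+\alpha$.

Lemma~\ref{persistence} provides a nondegenerate state of $G_{V_\delta}$, of index $|J|+\alpha$, at distance $o(1)$ from $v_\delta$. We label it by $J$ if $\alpha=0$ and by $J\cup\{k+1\}$ if $\alpha=1$. For two choices $(J,\alpha)\neq(J',\alpha')$,
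$$
\|v_\delta-v_\delta'\|_r^r\to\|w_J-w_{J'}\|_r^r+|\alpha-\alpha'|>0.
$$
The $2^{k+1}$ states are thus different for small $\delta$. Fixing such a $\delta$ completes the induction.
\end{proof}

\section{Thin domains and dimensional reduction}\label{sec:4}

In this section $V\in C_c^\infty(B)$ is a fixed radial and nondecreasing function. In particular, $V\leq0$. We also fix a compact set $\mathcal T\subset\mathbb R$ such that $q_{V-\tau}$ is coercive for all $\tau\in\mathcal T$.

Choose a convex nondecreasing $\psi\in C^\infty(\mathbb R)$ with $\psi=0$ on $(-\infty,-1]$ and $\psi(0)=1$. For small $\varepsilon>0$ put $h=h_\varepsilon=(1+\varepsilon^2V)^{-1/2}\geq1$, and define
\begin{equation}\label{domain}
\Omega_\varepsilon=\Big\{(\xi,y)\in\mathbb R^n\times\mathbb R:\
\Big(\frac{2y}{\pi h(\varepsilon\xi)}\Big)^2+\psi\Big(|\xi|-\frac1\varepsilon\Big)<1\Big\}.
\end{equation}
Let $\mathcal C_\varepsilon$ be the set obtained by replacing $h$ with $1$.

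\begin{Lemma}\label{geometry}
For small $\varepsilon$, the sets $\Omega_\varepsilon$ and $\mathcal C_\varepsilon$ are smooth bounded symmetric domains, invariant under rotations of $\xi$. Moreover, $\mathcal C_\varepsilon$ is convex and
$$
\mathcal C_\varepsilon\subset\Omega_\varepsilon\subset(1+C\varepsilon^2)\mathcal C_\varepsilon.
$$
\end{Lemma}
\begin{proof}
The defining function in \eqref{domain} is smooth, depends only on $|\xi|$ and $|y|$, and is nondecreasing in each of them. Hence $\Omega_\varepsilon$ is star-shaped about the origin and is a symmetric domain. It lies in $\{|\xi|<1/\varepsilon,\ |y|<\pi h(0)/2\}$.

At a boundary point with $y\neq0$, the $y$-derivative of the defining function is nonzero. At a boundary point with $y=0$ we have $|\xi|=1/\varepsilon$, and the radial derivative is $\psi'(0)\geq1$. The boundary is therefore smooth.

The same argument applies to $\mathcal C_\varepsilon$, whose defining function is convex. The inclusions follow from the monotonicity of this function and from $1\leq h\leq1+C\varepsilon^2$.
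\end{proof}

Let $I=(-\pi/2,\pi/2)$ and $D=B\times I$. The change of variables $x=\varepsilon\xi$, $t=y/h(x)$ maps $\Omega_\varepsilon$ onto an open set $D_\varepsilon$ with
$$
B_{1-\varepsilon}\times I\subset D_\varepsilon\subset D.
$$
We identify $u\in H^1_0(\Omega_\varepsilon)$ with $U\in H^1_0(D_\varepsilon)$ through
\begin{equation}\label{change}
u(\xi,y)=\varepsilon^{2/(p-1)}h(x)^{-1/r}U(x,t),
\end{equation}
and we write $\lambda=1+\varepsilon^2\tau$. Since $\mathrm d\xi\,\mathrm dy=\varepsilon^{-n}h\,\mathrm dx\,\mathrm dt$ and $h^{-2}=1+\varepsilon^2V$,
\begin{equation}\label{energies}
\int_{\Omega_\varepsilon}u_\pm^r=\varepsilon^{s-n}\int_DU_\pm^r,\qquad
\int_{\Omega_\varepsilon}(|\nabla u|^2-\lambda u^2)=\varepsilon^{s-n}Q_\varepsilon^\tau(U),
\end{equation}
where
\begin{equation}\label{Q}
\begin{split}
Q_\varepsilon^\tau(U)=\int_Dh^{1-2/r}\Big[&\big|\nabla_xU-(tU_t+U/r)\nabla\log h\big|^2\\
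&+VU_t^2-\tau U^2+\varepsilon^{-2}(U_t^2-U^2)\Big]\,\mathrm dx\,\mathrm dt.
\end{split}
\end{equation}

Let $\varphi$ be the positive multiple of $\cos t$ with $\|\varphi\|_{L^r(I)}=1$, and put $\mu=\int_I\varphi^2=\int_I\varphi'^2$. The map
$$
\iota:L^r(B)\to L^r(D),\qquad(\iota w)(x,t)=w(x)\varphi(t),
$$
is an isometry. Its adjoint is $(\iota^*f)(x)=\int_If(x,t)\varphi(t)\,\mathrm dt$.

For the critical exponent the inverse of $Q_\varepsilon^\tau$ is not compact. It nevertheless converges in norm to a compact operator.

\begin{Lemma}\label{thin}
For small $\varepsilon$ and all $\tau\in\mathcal T$, the form $Q_\varepsilon^\tau$ is coercive on $H^1_0(D_\varepsilon)$. In particular, $1+\varepsilon^2\tau<\lambda_1(\Omega_\varepsilon)$. Its inverse $\mathcal G_\varepsilon^\tau:L^{r'}(D)\to L^r(D)$ satisfies
\begin{equation}\label{thinlimit}
\lim_{\varepsilon\to0}\ \sup_{\tau\in\mathcal T}\big\|\mathcal G_\varepsilon^\tau-\mu^{-1}\iota G_{V-\tau}\iota^*\big\|=0.
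\end{equation}
\end{Lemma}
\begin{proof}
\noindent\textit{Step 1: coercivity.}
Decompose $U\in H^1_0(D)$ as
$$
U=\iota w+Z,\qquad w=\mu^{-1}\iota^*U\in H^1_0(B).
$$
For almost every $x$ we have $\int_IZ\varphi=\int_IZ_t\varphi'=0$. The second Dirichlet eigenvalue of $I$ is $4$, so
\begin{equation}\label{transversal}
\int_I(U_t^2-U^2)\,\mathrm dt=\int_I(Z_t^2-Z^2)\,\mathrm dt\geq\frac34\int_IZ_t^2\,\mathrm dt.
\end{equation}
The function $h$ does not depend on $t$, and $\|h-1\|_{C^1}\leq C\varepsilon^2$. Decomposing $\widetilde U=\iota\widetilde w+\widetilde Z$ in the same way, we obtain from \eqref{Q}
\begin{equation}\label{expansion}
\begin{split}
Q_\varepsilon^\tau(U,\widetilde U)={}&\mu\,q_{V-\tau}(w,\widetilde w)
+\int_D\big(\nabla_xZ\cdot\nabla_x\widetilde Z+VZ_t\widetilde Z_t-\tau Z\widetilde Z\big)\\
&+\varepsilon^{-2}\int_Dh^{1-2/r}(Z_t\widetilde Z_t-Z\widetilde Z)
+O(\varepsilon^2)\|\nabla U\|_2\|\nabla\widetilde U\|_2,
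\end{split}
\end{equation}
uniformly in $\tau\in\mathcal T$. The forms $q_{V-\tau}$ are uniformly coercive, since they decrease in $\tau$ and $\max\mathcal T\in\mathcal T$. By \eqref{transversal} and \eqref{expansion}, for small $\varepsilon$,
\begin{equation}\label{thincoercive}
Q_\varepsilon^\tau(U)\geq c\big(\|\nabla w\|_2^2+\|\nabla_xZ\|_2^2+\varepsilon^{-2}\|Z_t\|_2^2\big).
\end{equation}
This proves coercivity, and \eqref{energies} gives the bound on $\lambda_1(\Omega_\varepsilon)$.

\noindent\textit{Step 2: the higher transversal modes.}
The Sobolev inequality in $\mathbb R^N$, applied to $(x,t)\mapsto Z(x,t/\varepsilon)$, gives
$$
\|Z\|_{2N/(N-2)}^2\leq C\varepsilon^{2/N}\big(\|\nabla_xZ\|_2^2+\varepsilon^{-2}\|Z_t\|_2^2\big).
$$
Since $D$ is bounded and $r\leq2N/(N-2)$, it follows that
\begin{equation}\label{Zsmall}
\|Z\|_r^2\leq C\varepsilon^{2/N}Q_\varepsilon^\tau(U).
\end{equation}
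Together with \eqref{thincoercive}, this also gives $\|U\|_r^2\leq CQ_\varepsilon^\tau(U)$.

\noindent\textit{Step 3: convergence.}
Take sequences $\varepsilon\to0$, $\tau_\varepsilon\to\tau$ in $\mathcal T$, and $f_\varepsilon\rightharpoonup f$ in $L^{r'}(D)$ with $\|f_\varepsilon\|_{r'}\leq1$. Write
$$
U_\varepsilon=\mathcal G_\varepsilon^{\tau_\varepsilon}f_\varepsilon=\iota w_\varepsilon+Z_\varepsilon.
$$
Then $Q_\varepsilon^{\tau_\varepsilon}(U_\varepsilon)=\langle f_\varepsilon,U_\varepsilon\rangle\leq\|U_\varepsilon\|_r$, so this quantity is bounded. By \eqref{thincoercive} and \eqref{Zsmall}, $w_\varepsilon$ is bounded in $H^1_0(B)$ and $Z_\varepsilon\to0$ in $L^r$.

If $\zeta\in C_c^\infty(B)$, then $\iota\zeta\in H^1_0(D_\varepsilon)$ for small $\varepsilon$. Taking $\widetilde U=\iota\zeta$ in \eqref{expansion}, we find
$$
\mu\,q_{V-\tau}(w_\varepsilon,\zeta)=\langle\iota^*f_\varepsilon,\zeta\rangle+o(1).
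$$
Hence $w_\varepsilon$ converges to $\mu^{-1}G_{V-\tau}\iota^*f$, weakly in $H^1_0(B)$ and strongly in $L^r(B)$. The operators $G_{V-\tau_\varepsilon}$ converge in norm to the compact operator $G_{V-\tau}$, so $\mu^{-1}G_{V-\tau_\varepsilon}\iota^*f_\varepsilon$ has the same strong limit. Thus
$$
\big\|(\mathcal G_\varepsilon^{\tau_\varepsilon}-\mu^{-1}\iota G_{V-\tau_\varepsilon}\iota^*)f_\varepsilon\big\|_r\to0.
$$
If \eqref{thinlimit} were false, a subsequence would contradict this limit.
\end{proof}

\section{Multiplicity of solutions}\label{sec:5}

\subsection{Solutions of prescribed Morse index}
\begin{proof}[Proof of Theorem~\ref{th1}]
Let $V$ and $w_J$ be given by Proposition~\ref{radial}, and take $\mathcal T=\{0\}$ in Section~\ref{sec:4}. Put
$$
\mathcal G=\mu^{-1}\iota G_V\iota^*,\qquad U_J=\mu^{1/(p-1)}\iota w_J.
$$
Since $\int_I\varphi^r=1$, we have $\iota^*F(U_J)=\mu^{p/(p-1)}F(w_J)$. Hence $U_J$ is a state of $\mathcal G$. The map $\mathcal I\phi=\phi(x)\varphi(t)^{r/2}$ is an isometry from $L^2(B)$ into $L^2(D)$, and
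$$
K(\mathcal G,U_J)=\mathcal I\,K(G_V,w_J)\,\mathcal I^*.
$$
So $U_J$ is nondegenerate of index $|J|$.

By Lemmas~\ref{thin} and \ref{persistence}, for small $\varepsilon$ the operator $\mathcal G_\varepsilon^0$ has nondegenerate states of index $|J|$ that tend to $U_J$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that these $2^k$ states are different and that Lemma~\ref{geometry} gives \eqref{almostconvex}. Set $\Omega=\Omega_\varepsilon$, so that $\lambda_1(\Omega)>1$. By Lemma~\ref{inversion} and \eqref{energies}, the states correspond through \eqref{change} to nondegenerate critical points, of Morse index $|J|$, of
$$
\mathcal J_\lambda(u)=\frac12\int_\Omega(|\nabla u|^2-\lambda u^2)-\frac1r\int_\Omega u_+^r
$$
with $\lambda=1$.

On the fixed domain $\Omega$, the operator $(-\Delta-\lambda)^{-1}:L^{r'}\to L^r$ is norm continuous in $\lambda<\lambda_1(\Omega)$. By Lemma~\ref{persistence}, the critical points persist for $\lambda$ in an open interval $\Lambda\subset(0,\lambda_1(\Omega))$ containing $1$. They remain different and nondegenerate, and they keep their indices.

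Let $u$ be one of them, with $J\neq\emptyset$. Its index is positive, so $u\neq0$. Testing the equation with $u_-$ gives $u\geq0$, because $\lambda<\lambda_1(\Omega)$. Weak solutions with at most critical growth are bounded \cite{BK}, and hence classical. The strong maximum principle gives $u>0$, so $u$ solves \eqref{BN}. There are $\binom kj$ sets $J$ of cardinality $j$, which proves the theorem.
\end{proof}

\subsection{Two least energy solutions}
We use a single well and let $\lambda$ vary. The minimizers must pass from the inside of the well to the outside, and they cannot do so gradually.

\begin{proof}[Proof of Theorem~\ref{th2}]
\noindent\textit{Step 1: the choice of the domain.}
For $\tau<\lambda_1(B)$ let $g(\tau)=\|G_{-\tau}\|$. Compactness of the embedding into $L^r(B)$ gives $\|w\|_r^2\leq\frac12\|\nabla w\|_2^2+C\|w\|_2^2$ on $H^1_0(B)$. By \eqref{normG}, $g(\tau)\leq1/2$ for very negative $\tau$, and $g(\tau)\to\infty$ as $\tau\uparrow\lambda_1(B)$. Choose $\tau_-<\tau_+<\lambda_1(B)$ with
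$$
g(\tau_-)\leq\tfrac12,\qquad g(\tau_+)\geq2,
$$
and set $\mathcal T=[\tau_-,\tau_+]$. Put $\beta=2/r'\in(1,2)$ and $\vartheta=2^{1-\beta}\in(1/2,1)$. Fix $\omega>0$ with $3\omega<1-\vartheta$.

Apply Lemma~\ref{rankone} with $V=0$, and then Lemma~\ref{thin} with the potential $-(1-\theta_\delta)W_\delta$. Note that \eqref{cut} holds for $G_{-\tau}$ uniformly on $\mathcal T$, by norm continuity. Choosing first $\delta$ and then $\varepsilon$ small, we obtain, for all $\tau\in\mathcal T$,
\begin{equation}\label{block}
\|\mu\mathcal G_\varepsilon^\tau-A_\tau\|\leq\omega,\qquad
\|\chi_\delta G_{-\tau}\chi_\delta\|\geq g(\tau)-\omega,
\end{equation}
where $A_\tau=\iota(\chi_\delta G_{-\tau}\chi_\delta+e_\delta\otimes e_\delta)\iota^*$. We also require that $1+\varepsilon^2\tau_->0$ and that $\Omega=\Omega_\varepsilon$ satisfies \eqref{almostconvex}.

\noindent\textit{Step 2: no minimizer is evenly split.}
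The map $\iota$ is an isometry, and $\iota^*$ maps the closed unit ball of $L^{r'}(D)$ onto that of $L^{r'}(B)$. Therefore
\begin{equation}\label{lower}
\|A_\tau\|\geq\max\{1,g(\tau)\}-\omega.
\end{equation}
Consider a positive minimizer of \eqref{quotient} for $\lambda=1+\varepsilon^2\tau$. Let $U$ correspond to it through \eqref{change}, renormalized so that $\|U\|_r=1$, and put
$$
m=\int_{B_{\sqrt\delta}\times I}U^r\in[0,1].
$$
By \eqref{normG} and the Euler equation, $\mathcal G_\varepsilon^\tau U^p=\|\mathcal G_\varepsilon^\tau\|U$. Thus $f=U^p$ satisfies $\|f\|_{r'}=1$ and $\langle\mathcal G_\varepsilon^\tau f,f\rangle=\|\mathcal G_\varepsilon^\tau\|$. The $L^{r'}$ norms of $f$ on $B_{\sqrt\delta}\times I$ and on its complement are $m^{1/r'}$ and $(1-m)^{1/r'}$. Hence
$$
\langle A_\tau f,f\rangle\leq H_\tau(m):=m^\beta+g(\tau)(1-m)^\beta.
$$
With \eqref{block} and \eqref{lower}, this gives
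\begin{equation}\label{split}
H_\tau(m)\geq\max\{1,g(\tau)\}-3\omega>\vartheta\max\{1,g(\tau)\}.
\end{equation}

Since $H_\tau(1/2)\leq\vartheta\max\{1,g(\tau)\}$, we always have $m\neq1/2$. The function $H_\tau$ is convex. For $\tau=\tau_-$ we have $H_\tau(0)\leq1/2<\vartheta$, so \eqref{split} forces $m>1/2$. For $\tau=\tau_+$ we have $H_\tau(1)=1<\vartheta g(\tau_+)$, so \eqref{split} forces $m<1/2$.

\noindent\textit{Step 3: conclusion.}
For $0<\lambda<\lambda_1(\Omega)$, every minimizing sequence for \eqref{quotient} is relatively compact in $H^1_0(\Omega)$. For subcritical $p$ this follows from Rellich's theorem. For critical $p$ and $N\geq4$ it holds because $S_\lambda(\Omega)$ is strictly smaller than the Sobolev constant; see \cite[Lemmas 1.1 and 1.2, and the proof of the latter]{BN}.

Let $\mathcal T_{\rm in}$ be the set of $\tau\in\mathcal T$ for which some positive minimizer has $m\geq1/2$. Define $\mathcal T_{\rm out}$ in the same way with $m\leq1/2$. These sets cover $\mathcal T$, and Step 2 gives $\tau_-\in\mathcal T_{\rm in}$ and $\tau_+\in\mathcal T_{\rm out}$.

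Both sets are closed. Indeed, if $\tau_j\to\tau$, positive minimizers for $\tau_j$ form a minimizing sequence for $\tau$. A subsequence converges strongly to a nonnegative minimizer, which is positive by the strong maximum principle, and the values of $m$ converge.

Since $\mathcal T$ is connected, there is $\tau\in\mathcal T_{\rm in}\cap\mathcal T_{\rm out}$. The value $m=1/2$ is excluded by Step 2. For $\lambda=1+\varepsilon^2\tau$ there are therefore a positive minimizer with $m>1/2$ and another with $m<1/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} Adimurthi and S. L. Yadava, An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem, Arch. Rational Mech. Anal. 127 (1994), 219--229.
\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, New York, 1988.
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.
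\bibitem{BeNi} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.
\bibitem{Cerqueti} K. Cerqueti, A uniqueness result for a semilinear elliptic equation involving the critical Sobolev exponent in symmetric domains, Asymptot. Anal. 21 (1999), 99--115.
\bibitem{CG} K. Cerqueti and M. Grossi, Local estimates for a semilinear elliptic equation with Sobolev critical exponent and application to a uniqueness result, NoDEA Nonlinear Differential Equations Appl. 8 (2001), 251--283.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.
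\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.
\bibitem{Dancer} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, J. Differential Equations 74 (1988), 120--156.
\bibitem{FS} L. Friedlander and M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, Israel J. Math. 170 (2009), 337--354.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.
\bibitem{Grossi} M. Grossi, A uniqueness result for a semilinear elliptic equation in symmetric domains, Adv. Differential Equations 5 (2000), 193--212.
\bibitem{KL} M. K. Kwong and Y. Li, Uniqueness of radial solutions of semilinear elliptic equations, Trans. Amer. Math. Soc. 333 (1992), 339--363.
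\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$, Manuscripta Math. 84 (1994), 13--19.
\bibitem{MP} M. Musso and A. Pistoia, Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent, Indiana Univ. Math. J. 51 (2002), 541--579.
\bibitem{Pacella} F. Pacella, Uniqueness of positive solutions of semilinear elliptic equations and related eigenvalue problems, Milan J. Math. 73 (2005), 221--236.
\bibitem{Rey} O. Rey, A multiplicity result for a variational problem with lack of compactness, Nonlinear Anal. 13 (1989), 1241--1249.
\bibitem{Srikanth} P. N. Srikanth, Uniqueness of solutions of nonlinear Dirichlet problems, Differential Integral Equations 6 (1993), 663--670.
\bibitem{Zhang} L. Zhang, Uniqueness of positive solutions of $\Delta u+u+u^p=0$ in a ball, Comm. Partial Differential Equations 17 (1992), 1141--1164.
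\end{thebibliography}
\end{document}
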